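# Single-loop nonsmooth bilevel learning at the smooth rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study bilevel learning problems with a nonsmooth convex inner problem and noisy data. For strongly convex inner problems, we show that noise with a density of bounded variation gives the expected outer objective a Lipschitz gradient. The adjoint variable of an individual sample is discontinuous, but we prove that, in expectation, adjoint tracking follows from inner tracking. As a consequence, a single-loop method with constant step lengths finds an $\varepsilon$-stationary point in $O(\varepsilon^{-2})$ steps, the optimal rate for smooth problems, from $\tilde O(\varepsilon^{-2})$ training pairs. We assume no strict complementarity, descent inequality, or regularity of the adjoint. For isotropic total variation, $O(\varepsilon^{-3})$ primal-dual steps suffice. Under Gaussian noise, smoothness and a polynomial rate persist for set-valued inner solution mappings.

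## 1 Introduction

We consider bilevel learning problems of the form

$$
\min_{x\in\mathbb R^p} F(x)+R(x),\qquad F(x):=\mathbb E\,J(S(x,C_xm)),\qquad S(x,c):=\operatorname*{arg\,min}_{u\in\mathbb R^n}\ h(u,x)-\langle c,u\rangle . \tag{1.1}
$$

The expectation is over training pairs $(b,m)$. Here $m\in\mathbb R^d$ is a noisy measurement, and $b$ is a ground truth on which $J$, $h$, and the matrix $C_x$ may depend. The model case is the reconstruction problem $\min_u \frac12|A_xu-m|^2+g(u,x)$ with a nonsmooth convex regulariser $g$. It corresponds to $h=\frac12|A_xu|^2+g$ and $C_x=A_x^\top$.

Single-loop methods alternate one step on the inner problem, one on an adjoint problem, and one on the outer problem. For smooth and strongly convex inner problems, they reach an $\varepsilon$-stationary point in $O(\varepsilon^{-2})$ steps [10, 18]. Suonperä and Valkonen [29] extend the approach to nonsmooth inner problems, using coderivatives and the tracking theory of [12]. Their convergence theory requires a descent inequality for the outer objective, solvability of the adjoint inclusion, and Lipschitz-like behaviour of its solutions. They verify these conditions for a scalar example and leave them open for total variation. In fact, the descent inequality can fail already for an image with one pixel; see Section 3.5.

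Other work on nonsmooth inner problems gives slower rates or asymptotic results, and solves the inner problem accurately on each step. For linear constraints, Kornowski et al. [21] find $(\delta,\varepsilon)$-Goldstein stationary points in $\tilde O(p\delta^{-1}\varepsilon^{-3})$ or $\tilde O(\delta^{-1}\varepsilon^{-4})$ steps. Solla and Royset [27] combine regularisation with gradient sampling. Yang, Jiang, and Yue [33] show that penalty iterations can converge to points that are not Clarke stationary, and correct this by randomising the outer variable.

Closest to our setting, Khanduri et al. [19, 20] add a random linear term to a linearly constrained inner problem. Under a constraint qualification, they show that the expected objective is differentiable. They treat its gradient as non-Lipschitz, and obtain Goldstein stationarity in $\tilde O(\delta^{-1}\varepsilon^{-4})$ steps.

*We show that the noise in the data restores the smooth theory: the objective $F$ has a Lipschitz gradient, and a single-loop adjoint method converges to its stationary points at the smooth rate.* More precisely, we prove the following.

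1. For strongly convex inner problems, $\nabla F$ is Lipschitz, however irregular the regulariser or the inner feasible set (Theorem 2.5).
2. With forward-backward inner steps, the method needs $O(\varepsilon^{-2})$ iterations and $\tilde O(p\varepsilon^{-2})$ training pairs (Corollary 3.7).
3. For isotropic total variation, it needs $O(\varepsilon^{-3})$ primal-dual iterations. The dual solutions need not be unique, and metric subregularity is not required (Corollary 4.2).
4. For merely convex inner problems on bounded domains, with Gaussian-like noise, the optimistic and pessimistic objectives agree and have a Lipschitz gradient. The complexity remains polynomial (Theorem 5.2 and Corollary 5.3). Without noise, these objectives can be discontinuous [8].

The idea is that the adjoint iterate is nearly the derivative of the inner iterate with respect to the data. An integration by parts moves this derivative onto the noise density. The expected error of the differential estimate is therefore controlled by the error of the inner iterate alone.

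The results concern the expected objective. Section 3.5 shows that they fail for a single realisation of the noise. The constants depend polynomially on $d$ and on the inverse noise level. We also need $C_x$ to be surjective, and the inner feasible set to be independent of $x$.

Several ingredients are known. The adjoint step is piggyback differentiation [17], used for total variation in [6] and analysed for a fixed outer variable in [2, 3]. Its finite difference form appears in [13, 22, 26]. Gaussian integration by parts is the basis of Stein's risk estimate [28] and of the gradient estimator of [11]. The weak continuity that we exploit is in the spirit of compensated compactness [24]. The change of variables in Section 5 is the one behind objective perturbation [7], and smoothing of linear programs by random costs is studied in [1].

In Section 2 we prove the smoothness of $F$. Section 3 introduces the algorithm and proves its convergence. We treat total variation in Section 4, and set-valued solution mappings in Section 5.

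### Notation and basic concepts

We write $|\cdot|$ for Euclidean norms and the corresponding operator norms, and set $\Lambda=\Lambda(m):=1+|m|$. A prime denotes a Jacobian. In particular, $C_x'm\in\mathbb R^{n\times p}$ is the Jacobian of $x\mapsto C_xm$. We suppress the dependence on $b$, which is always Borel measurable.

The function $R$ is convex, proper, and lower semicontinuous. The closure of its domain lies in an open convex set $\Omega\subset\mathbb R^p$. We measure stationarity by

$$
\operatorname{crit}(x):=\operatorname{dist}\bigl(0,\nabla F(x)+\partial R(x)\bigr).
$$

All problem constants are collected into one number $L\ge1$. We write $A\lesssim B$ if $A\le\kappa(Ld)^\kappa B$ for an absolute constant $\kappa$. Replacing $L$ by a polynomial in $L$ does not change the meaning of this relation. The notation $\tilde O$ hides logarithms.

## 2 Calculus for the expected outer objective

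### 2.1 Regularity properties

**Assumption 2.1.** The following hold for all $b$, all $x,\tilde x\in\Omega$, and all $u,\tilde u\in\mathbb R^n$.

(i) The function $h(\cdot,x)$ is proper, lower semicontinuous, and $L^{-1}$-strongly convex, with $|S(x,0)|\le L$. Its domain does not depend on $x$. For $u$ in this domain, $\nabla_xh(u,x)=\eta(u,x)$, where $\eta:\mathbb R^n\times\Omega\to\mathbb R^p$ satisfies

$$
|\eta(u,x)-\eta(\tilde u,\tilde x)|\le Lr|u-\tilde u|+Lr^2|x-\tilde x|,\qquad r:=1+|u|+|\tilde u|.
$$

(ii) The map $x\mapsto C_x$ and its derivative are bounded by $L$ and are $L$-Lipschitz. Moreover, $C_xC_x^\top\ge L^{-2}\operatorname{Id}$.

(iii) The gradient $\nabla J$ is $L$-Lipschitz, and $|J(0)|,|\nabla J(0)|\le L$.

(iv) Given $b$, the measurement $m$ has a density $\rho$ of bounded variation with

$$
\int\Lambda^4\rho\,dm+\int\Lambda^3\,d|\nabla\rho|\le L .
$$

Condition (i) allows regularisers $g_0(u)+\sum_jx_jg_j(u)$, where $g_0$ is any proper lower semicontinuous convex function, the $g_j$ are convex and Lipschitz, and $x_j>0$. Condition (iv) holds for bounded signals with additive Gaussian, Laplace, or uniform noise.

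In the model case, (ii) asks that $A_x$ be injective. Otherwise, one can enforce (ii) by appending artificial noise to $m$ and taking $C_x=(A_x^\top,\ \sigma\operatorname{Id})$. Then $F$ is the risk of the resulting randomised reconstruction.

**Lemma 2.2.** *Under Assumption 2.1, we have $|S(x,c)|\lesssim1+|c|$ and*

$$
|S(x,c)-S(\tilde x,\tilde c)|\lesssim|c-\tilde c|+(1+|c|)|x-\tilde x|.
$$

*Let $E(x,c):=\eta(S(x,c),x)$. At almost every $(x,c)$, the map $(E,S)$ is differentiable, and*

$$
\partial_cE=-(\partial_xS)^\top,\qquad \partial_cS=(\partial_cS)^\top. \tag{2.1}
$$

*Proof.* By strong convexity, $S(x,\cdot)$ is $L$-Lipschitz. This also gives the growth bound. Let $u=S(x,c)$ and $\tilde u=S(\tilde x,c)$. Adding the quadratic growth inequalities at these two minimisers gives

$$
L^{-1}|u-\tilde u|^2\le[h(\tilde u,x)-h(u,x)]-[h(\tilde u,\tilde x)-h(u,\tilde x)]\le Lr|u-\tilde u||x-\tilde x|.
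$$

This proves the Lipschitz estimate.

Let $v(x,c)$ be the optimal value of the inner problem. The increment $v(\tilde x,\tilde c)-v(x,c)$ lies between the values of

$$
h(u,\tilde x)-h(u,x)-\langle\tilde c-c,u\rangle
$$

at $u=S(\tilde x,\tilde c)$ and at $u=S(x,c)$. Since $S$ and $\eta$ are continuous, $v$ is differentiable with $\nabla v=(E,-S)$. This gradient is locally Lipschitz, hence differentiable almost everywhere. Wherever it is differentiable, its Jacobian is symmetric, which gives (2.1). ∎

### 2.2 Integration by parts

The next lemma is a finite difference form of integration by parts. It requires no regularity of $\Delta$.

**Lemma 2.3.** *Let $\rho$ satisfy Assumption 2.1 (iv). Let $W:\mathbb R^d\to\mathbb R^d$ be $a$-Lipschitz with $|W|\le a\Lambda$, and let $0<t\le1/(2ad)$. Then every vector-valued Borel function $\Delta$ with $|\Delta|\le\Lambda^2$ satisfies*

$$
\Bigl|\int[\Delta(m+tW(m))-\Delta(m)]\rho(m)\,dm\Bigr|\le36adLt .
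$$

*Proof.* Suppose first that $\rho$ is smooth. For $0\le s\le t$, the map $\Phi_s:=\operatorname{Id}+sW$ is a bi-Lipschitz bijection, and $\Lambda/2\le\Lambda\circ\Phi_s\le3\Lambda/2$. Its Jacobian determinant $j_s$ lies almost everywhere between $(1-sa)^d$ and $(1+sa)^d$. Hence $j_s\ge1/2$ and $|1-1/j_t|\le2tad$.

By a change of variables in $\int\Delta\rho\,dm$, the integral in the claim equals

$$
\int(\Delta\circ\Phi_t)(\rho-\rho\circ\Phi_t)\,dm+\int(\Delta\circ\Phi_t)(\rho\circ\Phi_t)(1-j_t)\,dm .
$$

The second term has norm at most $2tad\int\Lambda^2\rho\,dm$. The first has norm at most

$$
\frac{9a}4\int_0^t\!\!\int\Lambda^3\,|\nabla\rho|\circ\Phi_s\,dm\,ds\le36at\int\Lambda^3|\nabla\rho|\,dm .
$$

For a general $\rho$, we mollify at scale $\delta$. This increases the two weighted integrals by a factor of at most $(1+\delta)^3$. As $\delta\searrow0$, the mollified densities converge to $\rho$ in $L^1(\Lambda^2dm)$, and the claim follows. ∎

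We now choose the vector field. With $C_x^+:=C_x^\top(C_xC_x^\top)^{-1}$, set

$$
u_x(m):=S(x,C_xm),\qquad W_x(m):=-C_x^+\nabla J(u_x(m)).
$$

Moving the data from $m$ to $m+tW_x(m)$ thus adds the linear term $t\langle\nabla J(u_x(m)),\cdot\rangle$ to the inner objective. By Lemma 2.2, both $u_x$ and $W_x$ have Lipschitz factors $\lesssim1$, and

$$
|u_x|+|W_x|\lesssim\Lambda,\qquad|u_x-u_{\tilde x}|+|W_x-W_{\tilde x}|\lesssim\Lambda|x-\tilde x|. \tag{2.2}
$$

We fix $1\le a\lesssim1$ such that Lemma 2.3 applies to every $W_x$, and set $t_0:=1/(2ad)$.

The gradient of the inner objective with respect to $x$ is

$$
\psi(u,x,m):=\eta(u,x)-(C_x'm)^\top u .
$$

Whenever $|u|,|\tilde u|\lesssim\Lambda$, it satisfies

$$
|\psi(u,x,m)-\psi(\tilde u,\tilde x,m)|\lesssim\Lambda|u-\tilde u|+\Lambda^2|x-\tilde x|. \tag{2.3}
$$

For a map $u:\mathbb R^d\to\mathbb R^n$, we define the difference quotient

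$$
Q_t(u,x,W)(m):=\frac{\psi\bigl(u(m+tW(m)),x,m\bigr)-\psi\bigl(u(m),x,m\bigr)}t .
$$

Pointwise, a perturbation of $u$ can be amplified in $Q_t$ by the factor $1/t$. In expectation, it is not.

**Lemma 2.4 (Weak continuity).** *Let $u,\tilde u:\mathbb R^d\to\mathbb R^n$ be Borel maps with $|u|,|\tilde u|\lesssim\Lambda$ and $|u-\tilde u|\lesssim e\Lambda$ for some $e\ge0$. Let $x,\tilde x,\bar x\in\Omega$, $W=W_{\bar x}$, and $0<t\le t_0$. Then*

$$
\Bigl|\int[Q_t(u,x,W)-Q_t(\tilde u,\tilde x,W)]\rho\,dm\Bigr|\lesssim e+|x-\tilde x| .
$$

*Proof.* Write $m_t:=m+tW(m)$ and $\Delta(m):=\psi(u(m),x,m)-\psi(\tilde u(m),\tilde x,m)$. Since $\psi$ is affine in $m$, the expression in square brackets equals

$$
\frac{\Delta(m_t)-\Delta(m)}t+\bigl(C_x'W(m)\bigr)^\top u(m_t)-\bigl(C_{\tilde x}'W(m)\bigr)^\top\tilde u(m_t).
$$

By (2.3), $|\Delta|\lesssim(e+|x-\tilde x|)\Lambda^2$, so Lemma 2.3 bounds the integral of the first term. The difference of the other two terms is pointwise $\lesssim(e+|x-\tilde x|)\Lambda^2$. ∎

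### 2.3 The descent inequality

**Theorem 2.5.** *Under Assumption 2.1, $F$ is differentiable on $\Omega$, and $\nabla F$ is Lipschitz with a factor $L_F\lesssim1$. Moreover, $\Gamma_t(x):=\mathbb E\,Q_t(u_x,x,W_x)$ satisfies*

$$
|\Gamma_t(x)-\nabla F(x)|\lesssim t\qquad(0<t\le t_0). \tag{2.4}
$$

*Proof.* The constants are uniform in $b$, so it suffices to treat a fixed $b$.

**Step 1: $\Gamma_t$ is Lipschitz, uniformly in $t$.** By (2.2), (2.3), and the Lipschitz continuity of $u_x$,

$$
|Q_t(u_x,x,W_x)-Q_t(u_x,x,W_{\tilde x})|\lesssim\Lambda^2|x-\tilde x|.
$$

Lemma 2.4 with $e=|x-\tilde x|$ compares $Q_t(u_x,x,W_{\tilde x})$ with $Q_t(u_{\tilde x},\tilde x,W_{\tilde x})$. Together, these give $|\Gamma_t(x)-\Gamma_t(\tilde x)|\lesssim|x-\tilde x|$.

**Step 2: $\Gamma_t$ converges at the rate $t$.** Fix $x$ and write $W=W_x$. The map $(E,S)(x,\cdot)$ is differentiable almost everywhere. Since $C_x$ is surjective, it is differentiable at $C_xm$ for almost every $m$. For such $m$, as $t\searrow0$,

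$$
Q_t(u_x,x,W)(m)\to Q_0(x,m):=\bigl[-\partial_cE+(C_x'm)^\top\partial_cS\bigr]\nabla J(u_x(m)).
$$

As $|Q_t(u_x,x,W)|\lesssim\Lambda^2$, dominated convergence gives $\Gamma_t(x)\to\Gamma_0(x):=\mathbb E\,Q_0(x,m)$. By Step 1, $\Gamma_0$ is Lipschitz with a factor $\lesssim1$.

Now let $2t\le t_0$, $m_t:=m+tW(m)$, and $u^t(m):=u_x(m_t)$. The points $m_t+tW(m_t)$ and $m+2tW(m)$ differ by $\lesssim t^2\Lambda$. Therefore,

$$
\bigl|Q_{2t}(u_x,x,W)-\tfrac12Q_t(u_x,x,W)-\tfrac12Q_t(u^t,x,W)\bigr|\lesssim t\Lambda^2 .
$$

Since $|u^t-u_x|\lesssim t\Lambda$, Lemma 2.4 yields $|\Gamma_{2t}(x)-\Gamma_t(x)|\lesssim t$. Summing over dyadic scales, we get $|\Gamma_t(x)-\Gamma_0(x)|\lesssim t$ for all $0<t\le t_0$.

**Step 3: $\Gamma_0=\nabla F$.** By Fubini's theorem and the surjectivity of $C_x$, for almost every $x$, the conclusion (2.1) holds at $(x,C_xm)$ for almost every $m$. At such points, the chain rule gives

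$$
\nabla_x[J(u_x(m))]=\bigl[\partial_xS+\partial_cS\,(C_x'm)\bigr]^\top\nabla J(u_x(m))=Q_0(x,m).
$$

The function $x\mapsto J(u_x(m))$ is Lipschitz with a factor $\lesssim\Lambda^2$. Thus $F$ is Lipschitz, and $\nabla F=\Gamma_0$ almost everywhere by dominated convergence. Since $\Gamma_0$ is continuous, $F$ is continuously differentiable with $\nabla F=\Gamma_0$ everywhere. ∎

## 3 Algorithm

We state the method in Section 3.1 and prove its tracking property in Section 3.2. Sections 3.3 and 3.4 derive the convergence rate and the required number of training pairs. Assumption 2.1 is in force throughout, apart from the counterexample of Section 3.5.

### 3.1 A general single-loop algorithm

We model one step of the inner algorithm by a map $z\mapsto T(z,x,c)$ on a finite-dimensional normed space $(Z,\|\cdot\|)$. A linear map $\Pi:Z\to\mathbb R^n$ extracts the primal variable.

**Assumption 3.1.** There are $\theta\in(0,1]$ and $\beta\in[0,1]$ such that, for all arguments, $|\Pi z|\le L\|z\|$, $\|T(0,x,0)\|\le L\theta$, and

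$$
\|T(z,x,c)-T(\tilde z,\tilde x,\tilde c)\|\le(1-\theta)\|z-\tilde z\|+L\theta\bigl(|c-\tilde c|+(1+\|z\|+|c|)|x-\tilde x|\bigr). \tag{3.1}
$$

The fixed point $z^*(x,c)$ of $T(\cdot,x,c)$ satisfies

$$
|\Pi z^*(x,c)-S(x,c)|\le L\beta(1+|c|).
$$

Constants hidden in $\lesssim$ never depend on $\theta$ or $\beta$.

**Example 3.2 (Inner forward-backward splitting).** Let $h=f+g$, where $f(\cdot,x)$ is $L^{-1}$-strongly convex with an $L$-Lipschitz gradient, and

$$
|\nabla_uf(u,x)-\nabla_uf(u,\tilde x)|\le L(1+|u|)|x-\tilde x|.
$$

Let $g(\cdot,x)$ be convex, with $\nabla_xg$ being $L$-Lipschitz in $u$. Take $Z=\mathbb R^n$, $\Pi=\operatorname{Id}$, $\sigma=1/L$, and

$$
T(u,x,c)=\operatorname{prox}_{\sigma g(\cdot,x)}\bigl(u-\sigma[\nabla_uf(u,x)-c]\bigr).
$$

This is a contraction with the factor $1-L^{-2}$ and the fixed point $S(x,c)$. The argument of Lemma 2.2 shows that the proximal map is $\sigma L$-Lipschitz in $x$. Also, $|T(0,x,0)|\le2|S(x,0)|$. Hence Assumption 3.1 holds with $\theta=L^{-2}$ and $\beta=0$, once the constant $L$ in it is enlarged polynomially.

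In the method, $\widehat{\mathbb E}$ denotes either the exact expectation or the mean over a fixed training set.

> **Algorithm 3.1.** Choose $x^0\in\operatorname{dom}R$, $\tau>0$, and $t\in[0,t_0]$. For each training pair, set $z^0=\omega^0=0$. For $k=0,1,\ldots$, perform steps 1–3 for each pair, and then step 4.
>
> 1. *Inner step:* $z^{k+1}:=T(z^k,x^k,C_{x^k}m)$ and $u^{k+1}:=\Pi z^{k+1}$.
> 2. *Adjoint step:* $\omega^{k+1}:=t^{-1}\bigl[T\bigl(z^k+t\omega^k,x^k,C_{x^k}m-t\nabla J(u^{k+1})\bigr)-z^{k+1}\bigr]$ and $w^{k+1}:=\Pi\omega^{k+1}$.
> 3. *Differential estimate:* $\xi^k:=t^{-1}\bigl[\psi(u^{k+1}+tw^{k+1},x^k,m)-\psi(u^{k+1},x^k,m)\bigr]$.
> 4. *Outer step:* $x^{k+1}:=\operatorname{prox}_{\tau R}(x^k-\tau\widehat{\mathbb E}\xi^k)$.

For $t=0$, the difference quotients stand for directional derivatives. In that case we assume $T(\cdot,x,\cdot)$ and $\eta(\cdot,x)$ to be directionally differentiable, as they are when they are semialgebraic. For $t>0$, no derivative of $T$ is needed.

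**Remark 3.3 (The adjoint inclusion).** In Example 3.2, let $t=0$, let $f$ be twice continuously differentiable, and let $g$ be independent of $x$. Suppose that the proximal map has a Jacobian $\Theta$ at the point where the fixed point iteration evaluates it. A fixed point of step 2 then solves

$$
w=\Theta\bigl(w-\sigma[\nabla_u^2f\,w+\nabla J(u)]\bigr).
$$

As $\Theta$ is symmetric, this says that the Fréchet coderivative of $\partial g$, applied to $w$, contains $-\nabla J(u)-\nabla_u^2f\,w$. This is the adjoint inclusion of [29].

### 3.2 Tracking inequalities

Steps 1–3 make sense for any given sequence $x^0,x^1,\ldots\in\Omega$. We write

$$
\bar\xi^k=\bar\xi^k(x^0,\ldots,x^k):=\mathbb E\,\xi^k
$$

for the expectation with this sequence held fixed. With $q:=1-\theta$ and $0^0:=1$, we measure the lag of the inner algorithm by

$$
r_k:=q^k+\sum_{i=1}^kq^{k-i+1}|x^i-x^{i-1}|,\qquad s_k:=r_k+\theta\sum_{j=0}^kq^{k-j}r_j .
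$$

The triangle inequality and a geometric sum give

$$
\theta\sum_{j=0}^kq^{k-j}|x^j-x^k|\le r_k. \tag{3.2}
$$

**Theorem 3.4 (Adjoint tracking in expectation).** *Under Assumptions 2.1 and 3.1, for all $x^0,\ldots,x^k\in\Omega$ and $t\in[0,t_0]$,*

$$
|\bar\xi^k-\nabla F(x^k)|\lesssim s_k+\beta+t .
$$

*Proof.* We first take $t>0$. We fix $b$, and regard the iterates as functions of $m$.

Consider any two sequences $z^{j+1}=T(z^j,x^j,c^j)$ and $\tilde z^{j+1}=T(\tilde z^j,\tilde x^j,\tilde c^j)$. Iterating (3.1) from an index $i$ gives

$$
\|z^{k+1}-\tilde z^{k+1}\|\le q^{k+1-i}\|z^i-\tilde z^i\|+L\theta\sum_{j=i}^kq^{k-j}\bigl(|c^j-\tilde c^j|+(1+\|z^j\|+|c^j|)|x^j-\tilde x^j|\bigr). \tag{3.3}
$$

**Step 1: Bounds.** Assumption 3.1 gives $\|T(z,x,c)\|\le q\|z\|+L\theta(1+|c|)$. Hence $\|z^j\|\lesssim\Lambda$ and $\|z^*(x,C_xm)\|\lesssim\Lambda$. The shifted iterates $\hat z^j:=z^j+t\omega^j$ satisfy

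$$
\hat z^{j+1}=T\bigl(\hat z^j,x^j,C_{x^j}m-t\nabla J(u^{j+1})\bigr),\qquad\hat z^0=0. \tag{3.4}
$$

Comparing them with $z^j$ through (3.3), and using (2.3), we obtain

$$
\|\omega^j\|\lesssim\Lambda,\qquad|\xi^j|\lesssim\Lambda^2. \tag{3.5}
$$

**Step 2: Inner tracking.** We compare $z^0,\ldots,z^{j+1}$ with the constant sequence $z^*(x^j,C_{x^j}m)$. By (3.2), (3.3), and the last part of Assumption 3.1,

$$
|u^{j+1}-u_{x^j}|\lesssim(r_j+\beta)\Lambda. \tag{3.6}
$$

**Step 3: The adjoint iterate is nearly a difference quotient in the data.** Write $x=x^k$, $W=W_x$, and $m_t=m+tW(m)$. The inner iterates $z^j(m_t)$ for the data $m_t$ are generated by the inputs $C_{x^j}m+tC_{x^j}W(m)$. We compare these with the inputs in (3.4).

Since $C_xW=-\nabla J(u_x)$, the estimates (2.2) and (3.6) give

$$
|\nabla J(u^{j+1})+C_{x^j}W|\le L|u^{j+1}-u_x|+|C_{x^j}-C_x||W|\lesssim(r_j+\beta+|x^j-x^k|)\Lambda .
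$$

Both sequences start from zero and use the same outer iterates. Therefore, (3.2) and (3.3) yield

$$
\|\hat z^{k+1}(m)-z^{k+1}(m_t)\|\lesssim t(s_k+\beta)\Lambda .
$$

By (2.3), it follows that

$$
|\xi^k-Q_t(u^{k+1},x,W)|\lesssim(s_k+\beta)\Lambda^2. \tag{3.7}
$$

**Step 4: Integration by parts.** By (3.6), Lemma 2.4 applies to $u^{k+1}$ and $u_x$ with $e=r_k+\beta$. Taking the expectation over $b$ as well, we get

$$
|\mathbb E\,Q_t(u^{k+1},x,W)-\Gamma_t(x)|\lesssim r_k+\beta .
$$

Together with (3.7) and (2.4), this proves the claim for $t>0$.

Finally, let $t\searrow0$ with the outer iterates fixed. The maps $T(\cdot,x,\cdot)$ and $\eta(\cdot,x)$ are locally Lipschitz and directionally differentiable. By induction, $\omega^j$ and $\xi^j$ therefore converge pointwise to their values for $t=0$. By (3.5), dominated convergence gives the claim for $t=0$. ∎

### 3.3 A forward-backward outer method

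We denote the sampling error along the iterates of Algorithm 3.1 by

$$
\zeta_K:=\max_{k<K}\bigl|\widehat{\mathbb E}\xi^k-\bar\xi^k(x^0,\ldots,x^k)\bigr| .
$$

It vanishes when $\widehat{\mathbb E}=\mathbb E$.

**Theorem 3.5.** *Suppose that Assumptions 2.1 and 3.1 hold, and that*

$$
\Delta_0:=[F+R](x^0)-\inf[F+R]<\infty .
$$

*There is a $\tau_0\in(0,1]$ with $1/\tau_0\lesssim1$ such that, for $0<\tau\le\tau_0\theta$ and all $K\ge1$, Algorithm 3.1 satisfies*

$$
\frac1K\sum_{k=1}^K\operatorname{crit}(x^k)^2\lesssim\frac{1+\Delta_0}{\tau K}+\beta^2+t^2+\zeta_K^2 .
$$

*In particular, if $\beta=t=0$ and $\widehat{\mathbb E}=\mathbb E$, then $\sum_k\operatorname{crit}(x^k)^2<\infty$, and every accumulation point of the iterates is stationary for $F+R$.*

*Proof.* Set $G_k:=(x^k-x^{k+1})/\tau$ and $e_k:=\widehat{\mathbb E}\xi^k-\nabla F(x^k)$. All sums run over $0\le k<K$. Young's convolution inequality gives

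$$
\Bigl(\sum s_k^2\Bigr)^{1/2}\le2\Bigl(\sum r_k^2\Bigr)^{1/2}\le\frac2{\sqrt\theta}+\frac{2\tau}\theta\Bigl(\sum|G_k|^2\Bigr)^{1/2}.
$$

By Theorem 3.4, for some $1\le c_1\lesssim1$, we thus have

$$
\sum|e_k|^2\le c_1\frac{\tau^2}{\theta^2}\sum|G_k|^2+c_1\mathcal E,\qquad\mathcal E:=\theta^{-1}+K(\beta^2+t^2+\zeta_K^2). \tag{3.8}
$$

Take $\tau_0:=1/(2\max\{L_F,\sqrt{c_1}\})$. Then $c_1\tau^2/\theta^2\le1/4$ and $\tau L_F\le1/2$.

The outer step gives $G_k-\widehat{\mathbb E}\xi^k\in\partial R(x^{k+1})$. The convexity of $R$ and the descent inequality provided by Theorem 2.5 then imply

$$
[F+R](x^{k+1})-[F+R](x^k)\le-\tfrac34\tau|G_k|^2+\tau|e_k||G_k|\le-\tfrac12\tau|G_k|^2+\tau|e_k|^2 .
$$

Summing and using (3.8), we obtain $\frac14\sum|G_k|^2\le\Delta_0/\tau+c_1\mathcal E$. The same subgradient inclusion shows that

$$
\operatorname{crit}(x^{k+1})\le\tfrac32|G_k|+|e_k| .
$$

The estimate now follows from (3.8) and $\theta^{-1}\le\tau^{-1}$. The last claim follows because $\partial R$ has a closed graph. ∎

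### 3.4 Finite training sets

In practice, the same training pairs are reused on every iteration, so the iterates depend on them. We therefore bound the sampling error uniformly over all sequences of outer iterates.

**Theorem 3.6.** *Suppose that Assumptions 2.1 and 3.1 hold, and that $\operatorname{dom}R$ has diameter at most $L$. Let $\widehat{\mathbb E}$ be the mean over $N$ independent training pairs.*

(i) *If $0<t\le t_0$, then, for all $K$,*

$$
\mathbb E\,\zeta_K^2\lesssim\frac{p\log^2(2N/t)}{\theta N}.
$$

(ii) *Let $t=0$. Suppose that $b$ ranges over a semialgebraic set, and that $\Omega$, $T$, $\Pi$, $\eta$, $C$, and $J$ are semialgebraic, jointly with $b$. Then $\mathbb E\,\zeta_K^2\le c_K/N$ for a constant $c_K$ independent of $N$.*

*Proof.* (i): Set $\delta:=t/N$ and $\ell:=\lceil2\theta^{-1}\log(1/\delta)\rceil$. Then

$$
(1+\theta\ell)q^\ell\le2e^{-\theta\ell/2}\le2\delta .
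$$

Choose a $\delta$-net $\mathcal N\subset\operatorname{dom}R$ with at most $(1+2L/\delta)^p$ points. Let $\mathcal G$ be the set of differential estimates, viewed as functions of $(b,m)$, that steps 1–3 produce from sequences in $\mathcal N$ of length at most $\ell$. Then

$$
\log(2|\mathcal G|)\lesssim p\theta^{-1}\log^2(2N/t).
$$

Take any $x^0,\ldots,x^k\in\operatorname{dom}R$, and let $i:=\max\{0,k+1-\ell\}$. Round $x^i,\ldots,x^k$ to $\mathcal N$, and run steps 1–3 on the rounded sequence, starting from zero at the index $i$. Mark the results by a tilde, so that $\tilde\xi^k\in\mathcal G$.

Let $\chi=1$ if $i>0$, and $\chi=0$ otherwise. By (3.3),

$$
\|z^{j+1}-\tilde z^{j+1}\|\lesssim(\chi q^{j+1-i}+\delta)\Lambda\qquad(i\le j\le k).
$$

Inserting this into (3.3) for the shifted iterates (3.4), we see that their difference at the index $k+1$ is

$$
\lesssim\bigl(\chi(1+\theta\ell)q^\ell+\delta\bigr)\Lambda\lesssim\delta\Lambda .
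$$

Thus (2.3) gives $|\xi^k-\tilde\xi^k|\lesssim\Lambda^2\delta/t=\Lambda^2/N$. Consequently,

$$
\zeta_K\lesssim\max_{\xi\in\mathcal G}|\widehat{\mathbb E}\xi-\mathbb E\xi|+N^{-1}(\widehat{\mathbb E}\Lambda^2+\mathbb E\Lambda^2).
$$

For independent random signs $\epsilon_j$ and fixed vectors $v_j$ in a Euclidean space, Pinelis's inequality [25, Theorem 3.5] states that

$$
\mathbb P\Bigl(\Bigl|\sum_j\epsilon_jv_j\Bigr|\ge\lambda\Bigr)\le2\exp\Bigl(-\frac{\lambda^2}{2\sum_j|v_j|^2}\Bigr).
$$

By symmetrisation, a union bound, and (3.5), the maximum over $\mathcal G$ has second moment $\lesssim N^{-1}\log(2|\mathcal G|)\,\mathbb E\Lambda^4$. This proves (i).

(ii): For a fixed $k$, each coordinate of $\xi^k$ is a semialgebraic function of $(b,m,x^0,\ldots,x^k)$. A semialgebraic family of sets has finite Vapnik–Chervonenkis dimension [14, Chapter 5]. Hence these functions of $(b,m)$ form a VC-subgraph class, with the square-integrable envelope (3.5). For such a class, the supremum of $|\widehat{\mathbb E}-\mathbb E|$ has second moment $O(1/N)$ [30, Theorems 2.6.7 and 2.14.1]. We sum over the coordinates and over $k<K$. ∎

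Combining Theorems 3.5 and 3.6 (i), we obtain our main complexity bound.

**Corollary 3.7.** *Under the assumptions of Theorem 3.6, let $0<\varepsilon\le t_0$ and $\beta\le\varepsilon$. Take $t=\varepsilon$ and $\tau=\tau_0\theta$. If*

$$
K\ge\frac{1+\Delta_0}{\theta\varepsilon^2}\qquad\text{and}\qquad N\ge\frac{p\log^2(2N/\varepsilon)}{\theta\varepsilon^2},
$$

*then*

$$
\mathbb E\,\frac1K\sum_{k=1}^K\operatorname{crit}(x^k)^2\lesssim\varepsilon^2 .
$$

*For the forward-backward steps of Example 3.2, it thus suffices to take $K=O(\varepsilon^{-2})$ and $N=\tilde O(p\varepsilon^{-2})$.*

**Remark 3.8 (Optimality).** The class (1.1) contains smooth single-level problems. Indeed, take $n=d=1$, $C_x=1$, $J(u)=u$, $h(u,x)=\frac12u^2-\varphi(x)u$, and a standard normal $m$. Then $F=\varphi$, and a call to $T$ or $\psi$ reveals at most $\varphi(x)$ and $\nabla\varphi(x)$. Deterministic first-order methods need $\Omega(\varepsilon^{-2})$ such calls when $p$ is large [4]. The hard instances of [4], their gradients, and the Lipschitz factors of their gradients are bounded independently of $\varepsilon$. Among bounds for such methods that are uniform in $p$, the $O(1/K)$ rate of Theorem 3.5 is therefore optimal.

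### 3.5 Example

We now show that the noise is needed. Take $\Omega=(0,2)$, $C_x=1$, and

$$
h(u,x)=\tfrac12u^2+x|u|,\qquad J(u)=u,\qquad R(x)=\tfrac12x+\delta_{[1/2,\,3/2]}(x),
$$

where $\delta_{[1/2,\,3/2]}$ is the indicator function of the interval. Let $T(z,x,c)=S(x,c)$, which is soft thresholding, and let $t=0$. All our assumptions hold, except possibly Assumption 2.1 (iv).

Suppose that $m=1$ is deterministic. Then $F(x)=\max\{0,1-x\}$. A descent inequality at $x=1$, for any choice of differential, would give $F(1+s)+F(1-s)-2F(1)=O(s^2)$. This is false, as the left-hand side equals $|s|$.

The adjoint variable is $-1$ for $x<1$ and $0$ for $x\ge1$. If $\tau\le1/2$ and $1-\tau/2<x^0<1$, Algorithm 3.1 alternates forever between $x^0$ and $x^0+\tau/2$. At both points, $\operatorname{crit}=1/2$.

Suppose instead that $m$ is uniform on $[1,2]$. The adjoint variable of each sample is still discontinuous in $x$, but

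$$
\nabla F(x)=-\min\{1,2-x\}
$$

is Lipschitz, and Theorem 3.5 applies. Since $\nabla F$ is not differentiable at $1$, Theorem 2.5 cannot be improved to twice differentiability.

## 4 Total variation regularised inverse problems

In this section, the inner problem is

$$
\min_u\ \tfrac12\langle H_xu,u\rangle-\langle C_xm,u\rangle+\sum_j\alpha_j(x)|(Du)_j| . \tag{4.1}
$$

Here $D$ is a discrete gradient with blocks $(Du)_j\in\mathbb R^2$, although any matrix and any block sizes will do. We assume that $|D|\le L$, that $H_x$ is symmetric with $L^{-1}\operatorname{Id}\le H_x\le L\operatorname{Id}$, and that $\alpha_j(x)\ge0$ with $|\alpha(x)|\le L$. The maps $H$ and $\alpha$ have derivatives that are bounded by $L$ and are $L$-Lipschitz. Assumption 2.1 (i) then holds with a polynomially larger $L$.

The denoising problem of [29] has $H_x=C_x=x\operatorname{Id}$. Its deblurring problem has $H_x=x_1A_x^\top A_x$ and $C_x=x_1A_x^\top$. Both are covered on compact convex parameter sets where the fidelity weight is positive and $A_x$ is injective. Spatially varying weights $\alpha_j(x)=x_j$ are covered as well.

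Let $Y_x:=\{y:|y_j|\le\alpha_j(x)\text{ for all }j\}$. For $\beta\in(0,1]$, set $\sigma_p:=\beta/(2L)$ and $\sigma_d:=1/(2L\beta)$. With $z=(u,y)$ and $\Pi z=u$, define $T(z,x,c):=(u^+,y^+)$ by

$$
\begin{aligned}
u^+&=u-\sigma_p\bigl(H_xu-c+D^\top y\bigr),\\
y^+&=\operatorname{proj}_{Y_x}\bigl(y+\sigma_d[D(2u^+-u)-\beta^2y]\bigr).
\end{aligned}\tag{4.2}
$$

This is the primal-dual proximal splitting of [5], with forward steps as in [9, 32]. The damping term $\beta^2y$ amounts to a Huber regularisation inside the inner algorithm. Our conclusions concern the objective $F$ of the unregularised problem (4.1).

**Lemma 4.1.** *The step (4.2) satisfies Assumption 3.1 with this $\beta$ and with $\theta=\beta/(3L^2)$. The constant $L$ in the assumption is enlarged polynomially, independently of $\beta$.*

*Proof.* Set

$$
M:=\begin{pmatrix}\sigma_p^{-1}\operatorname{Id}&-D^\top\\-D&\sigma_d^{-1}\operatorname{Id}\end{pmatrix},\qquad B:=\begin{pmatrix}H_x&0\\0&\beta^2\operatorname{Id}\end{pmatrix},\qquad I_\beta:=\begin{pmatrix}\operatorname{Id}&0\\0&\beta^2\operatorname{Id}\end{pmatrix}.
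$$

The diagonal part of $M$ is $(2L/\beta)I_\beta$, and $2|\langle Du,y\rangle|\le(L/\beta)\langle I_\beta z,z\rangle$. Hence

$$
(L/\beta)I_\beta\le M\le(3L/\beta)I_\beta .
$$

Since $L^{-1}I_\beta\le B\le LI_\beta$, we obtain $\theta M\le B\le M$. We use the norm $\|z\|^2:=(\beta/L)\langle Mz,z\rangle$. It lies between $|u|^2+\beta^2|y|^2$ and three times this quantity.

*Contractivity.* Let $N_{Y_x}$ denote the normal cone. With the monotone operator $\mathcal A(u,y):=(D^\top y,\ N_{Y_x}(y)-Du)$, the step reads

$$
(M-B)z+(c,0)\in Mz^++\mathcal Az^+ .
$$

For two inputs with the same $(x,c)$, monotonicity gives

$$
\langle M(z^+-\tilde z^+),z^+-\tilde z^+\rangle\le\langle(M-B)(z-\tilde z),z^+-\tilde z^+\rangle .
$$

As $0\le M-B\le(1-\theta)M$, it follows that $\|z^+-\tilde z^+\|\le(1-\theta)\|z-\tilde z\|$.

*Dependence on $(x,c)$.* For a fixed $z$, we read from (4.2) that

$$
|u^+-\tilde u^+|\le\sigma_p\bigl(|c-\tilde c|+L|u||x-\tilde x|\bigr),\qquad\beta|y^+-\tilde y^+|\le|u^+-\tilde u^+|+\beta L|x-\tilde x| .
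$$

Here we used that the projection onto a centred ball is $1$-Lipschitz in the radius. Since $\beta\lesssim\theta$, this proves (3.1). Also, $T(0,x,0)=0$.

*The fixed point.* Let $(u_\beta,y_\beta)$ be the fixed point, and let $(u,y)$ be any primal-dual solution of the problem with the linear term $c$. Then

$$
D^\top(y_\beta-y)=-H_x(u_\beta-u),\qquad Du_\beta-\beta^2y_\beta\in N_{Y_x}(y_\beta),\qquad Du\in N_{Y_x}(y).
$$

The monotonicity of the normal cone yields

$$
L^{-1}|u_\beta-u|^2\le\langle H_x(u_\beta-u),u_\beta-u\rangle\le\beta^2\langle y_\beta,y-y_\beta\rangle\le\tfrac14\beta^2|y|^2\le\tfrac14\beta^2L^2 .
$$

Thus $|u_\beta-S(x,c)|\lesssim\beta$. ∎

**Corollary 4.2.** *Consider (4.1) under the assumptions above and Assumption 2.1 (ii)–(iv). Let $\operatorname{dom}R$ have diameter at most $L$. For $0<\varepsilon\le t_0$, run Algorithm 3.1 with the step (4.2), $\beta=t=\varepsilon$, and $\tau=\tau_0\theta$. Then*

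$$
\mathbb E\,\frac1K\sum_{k=1}^K\operatorname{crit}(x^k)^2\lesssim\varepsilon^2
$$

*for some $K=O\bigl((1+\Delta_0)\varepsilon^{-3}\bigr)$ and $N=\tilde O(p\varepsilon^{-3})$.*

*Proof.* Combine Lemma 4.1 and Corollary 3.7. ∎

Each iteration costs two primal-dual steps per training pair. The map (4.2) is directionally differentiable, so Theorem 3.5 also gives the same iteration bound for $t=0$. For semialgebraic problem data, Theorem 3.6 (ii) then covers sufficiently large training sets.

## 5 Set-valued inner solution mappings

We finally drop strong convexity. No growth condition replaces it.

**Assumption 5.1.** We have $d=n$, $C_x=\operatorname{Id}$, and $h(u,x)=g(u)+f(u,x)$. Assumption 2.1 (iii) and (iv) hold, and so do the following, for all $b$.

(i) The function $g$ is convex, proper, and lower semicontinuous. Its domain lies in the ball $\mathbb B:=\{u:|u|\le L\}$.

(ii) The function $f\in C^4(\mathbb R^n\times\Omega)$ is convex in $u$. Its derivatives of orders one to four are bounded by $L$ on $\mathbb B\times\Omega$.

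(iii) The density $\rho$ is twice continuously differentiable, and $\int\bar\rho\,dc\le L$, where

$$
\bar\rho(c):=\sup_{|v|\le1/L}\bigl(\rho+|\nabla\rho|+|\nabla^2\rho|\bigr)(c+v).
$$

A Gaussian density with mean $\bar c$ and covariance $\sigma^2\operatorname{Id}$ satisfies (iii) with $L$ polynomial in $n$ and $1/\sigma$. To see this, use $\rho(c+v)\le\rho(c)\exp(|c-\bar c||v|/\sigma^2)$ for $|v|\le\sigma/\sqrt n$. The assumption includes linear programs with noisy costs. It also includes underdetermined reconstruction problems with box constraints and an artificial random tilt, where the actual measurement is bounded and is made part of $b$.

For $\gamma\in[0,1]$, let $S_\gamma(x,c)$ be the solution set of the inner problem with $\frac\gamma2|u|^2$ added to $h$. It is the subdifferential at $c$ of a finite convex function, so it is a singleton for almost every $c$. Hence

$$
F_\gamma(x):=\mathbb E\min_{u\in S_\gamma(x,m)}J(u)=\mathbb E\max_{u\in S_\gamma(x,m)}J(u).
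$$

In particular, the optimistic and pessimistic objectives both equal $F:=F_0$.

**Theorem 5.2.** *Under Assumption 5.1, each $F_\gamma$ is differentiable on $\Omega$. For all $x,\tilde x\in\Omega$ and $\gamma,\tilde\gamma\in[0,1]$,*

$$
|\nabla F_\gamma(x)-\nabla F_{\tilde\gamma}(\tilde x)|\lesssim|x-\tilde x|+|\gamma-\tilde\gamma| .
$$

*Proof.* We again fix $b$. Write $\lambda=(x,\gamma)$ and $f_\lambda(u):=f(u,x)+\frac\gamma2|u|^2$. Following Minty [23], we parametrise the graph of $\partial g$ by a proximal map. With $s:=L^{-2}$, set

$$
P:=\operatorname{prox}_{g/s},\qquad\Phi_\lambda(z):=s(z-P(z))+\nabla f_\lambda(P(z)).
$$

**Step 1: A change of variables.** The map $\Phi_\lambda$ is Lipschitz. By the inner optimality condition, $P$ maps $\Phi_\lambda^{-1}(c)$ bijectively onto $S_\gamma(x,c)$, with the inverse $u\mapsto u+(c-\nabla f_\lambda(u))/s$. The area formula [15, Section 3.3] therefore gives

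$$
F_\gamma(x)=\int I_\lambda(z)\,dz,\qquad I_\lambda(z):=J(P(z))\,\rho(\Phi_\lambda(z))\,|\det\Phi_\lambda'(z)| .
$$

The nonsmooth map $P$ does not depend on $\lambda$.

**Step 2: The determinant.** For almost every $z$, the Jacobian $\Theta:=P'(z)$ exists, is symmetric, and satisfies $0\le\Theta\le\operatorname{Id}$. Fix such a $z$, and set

$$
H_\lambda:=\nabla^2f_\lambda(P(z))\ge0,\qquad j_\lambda:=\det\Phi_\lambda'(z),\qquad\bar j_\lambda:=\det\bigl(\Phi_\lambda'(z)+s\Theta\bigr),
$$

where $\Phi_\lambda'(z)=s(\operatorname{Id}-\Theta)+H_\lambda\Theta$. We claim that

$$
j_\lambda\ge0,\qquad j_\lambda+|\nabla_\lambda j_\lambda|+|\nabla_\lambda^2j_\lambda|\lesssim\bar j_\lambda. \tag{5.1}
$$

By continuity in $\Theta$, it suffices to treat an invertible $\Theta$. Then, with $B:=s(\Theta^{-1}-\operatorname{Id})+H_\lambda\ge0$, we have

$$
j_\lambda=\det B\,\det\Theta,\qquad\bar j_\lambda=\det(B+s\operatorname{Id})\det\Theta .
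$$

Let $\mu_1,\ldots,\mu_n\ge0$ be the eigenvalues of $B$. For a symmetric matrix $V$, expanding in an orthonormal eigenbasis of $B$ gives

$$
\det(B+\nu V)=\sum_{\mathcal I\subset\{1,\ldots,n\}}\nu^{|\mathcal I|}\det(V_{\mathcal I})\prod_{i\notin\mathcal I}\mu_i .
$$

The principal minors satisfy $|\det V_{\mathcal I}|\le|V|^{|\mathcal I|}$. Comparing with the same expansion of $\det(B+s\operatorname{Id})$, we see that the coefficient of $\nu^l$ is bounded in absolute value by $(|V|/s)^l\det(B+s\operatorname{Id})$. The first two derivatives of $\lambda\mapsto H_\lambda$ are $\lesssim1$, so the chain rule gives (5.1).

**Step 3: Integration.** By Step 2, $I_\lambda(z)$ is twice continuously differentiable in $\lambda$. The first two derivatives of $\Phi_\lambda(z)$ in $\lambda$ are $\lesssim1$, and so is $|J(P(z))|$. Set $\Psi_\lambda:=\Phi_\lambda+sP$. Since $|sP|\le1/L$, (5.1) gives

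$$
|I_\lambda|+|\nabla_\lambda I_\lambda|+|\nabla_\lambda^2I_\lambda|\lesssim(\bar\rho\circ\Psi_\lambda)\det\Psi_\lambda' .
$$

The map $\Psi_\lambda$ is the map $\Phi$ for the strongly convex inner problem with $\gamma+s$ in place of $\gamma$. It is therefore bijective, and the right-hand side integrates to $\int\bar\rho\,dc\le L$.

This bound is uniform in $\lambda$. Integrating along line segments and using Fubini's theorem, we conclude that $\lambda\mapsto\int\nabla_xI_\lambda\,dz$ is Lipschitz with a factor $\lesssim1$, and that it is the gradient of $F_\gamma$. ∎

**Corollary 5.3.** *Suppose that Assumption 5.1 holds, that $\operatorname{dom}R$ has diameter at most $L$, and that $R(x^0)-\inf R\le L$. Let $0<\varepsilon\le1$. Apply Algorithm 3.1, with forward-backward inner steps, to $h+\frac\varepsilon2|u|^2$. For suitable $t$ and $\tau$, and for some $K$ and $N$ polynomial in $L$, $n$, $p$, and $1/\varepsilon$, the unregularised objective $F=F_0$ satisfies*

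$$
\mathbb E\,\frac1K\sum_{k=1}^K\operatorname{crit}(x^k)^2\lesssim\varepsilon^2 .
$$

*Proof.* Let $\pi$ be the projection onto $\mathbb B$. Take $\sigma:=1/(L+1)$, $\eta(u,x):=\nabla_xf(\pi u,x)$, and

$$
T(u,x,c):=\operatorname{prox}_{\sigma g}\bigl(\pi u-\sigma[\nabla_uf(\pi u,x)+\varepsilon\pi u-c]\bigr).
$$

The projection has no effect on the iterates, which stay in $\mathbb B$. The regularised problem satisfies Assumptions 2.1 and 3.1 with $\theta=\sigma\varepsilon$, $\beta=0$, and $L$ replaced by a polynomial in $L/\varepsilon$. Its initial gap is $\lesssim1$.

All constants in Corollary 3.7 are polynomial in the enlarged $L$ and in $n$. We may therefore apply it with a polynomially smaller accuracy, and obtain the claimed bound for $F_\varepsilon$. Theorem 5.2 gives $|\nabla F_\varepsilon-\nabla F|\lesssim\varepsilon$, which finishes the proof. ∎

This stationarity guarantee does not rely on pointwise convergence of the differential estimates. In that respect it differs from the analysis of iterative and implicit differentiation for piecewise smooth contractions in [16], and from the coderivative-based approach of [29, 31].
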